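\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\allowdisplaybreaks
\begin{document}
\title[A direct proof for the radial cubic NLW in $\R^{1+5}$]{A direct proof of conditional scattering for the radial defocusing cubic wave equation in $\R^{1+5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bulut's theorem that radial solutions of the defocusing cubic wave equation in dimension $d=5$ are global and scatter, provided that their critical Sobolev norm stays bounded. The proof uses neither concentration compactness nor frequency decompositions, and it gives an explicit exponential bound on the scattering norm. Its main tool is a scale invariant Morawetz estimate, obtained by weighting the inward energy with $1/(t+|x|)$.
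\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{align*}
(NLW)\quad\left\lbrace\begin{array}{rl}u_{tt}-\Delta u+u^3&=0,\\
(u(0),u_t(0))&=(u_0,u_1)\in \HH:=\dot{H}_x^{3/2}(\R^5)\times\dot{H}_x^{1/2}(\R^5),
\end{array}\right.
\end{align*}
for a real valued function $u$. The equation and the norm of $\HH$ are both unchanged by the rescaling $u\mapsto \lambda u(\lambda t,\lambda x)$, so $\HH$ is the {\it critical space}. The conserved energy lies half a derivative below $\HH$. The problem is thus {\it energy-supercritical}, and no known conservation law controls the critical norm. We write $\vec u=(u,u_t)$ and work with the same class of solutions as \cite{BulutRadial}.

\begin{definition}
Let $I\ni 0$ be an interval. A {\it solution} to (NLW) on $I$ is a function $u$ with $\vec u\in C_t(I;\HH)$ and $u\in L^6_{t,x}(J\times\R^5)$ for all compact $J\subset I$, such that for $t\in I$
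\begin{align}
u(t)=u^{\lin}(t)-\int_0^t \frac{\sin((t-s)|\nabla|)}{|\nabla|}u(s)^3\,ds,\label{duhamel}
\end{align}
where $u^{\lin}$ is the free wave with data $(u_0,u_1)$.
\end{definition}

Our aim is to prove the main theorem of \cite{BulutRadial}, in the following quantitative form.

\begin{theorem}\label{thm_main}
Let $u$ be a solution to (NLW) with radial data and maximal interval of existence $I$. Assume that for some $A\geq 1$,
\begin{align}
\sup_{t\in I}\norm{\vec u(t)}_{\HH}\leq A.\label{apriori}
\end{align}
Then $I=\R$ and, with an absolute constant $C$,
\begin{align*}
\norm{u}_{L^6_{t,x}(\R\times\R^5)}\leq \exp(CA^{10}).
\end{align*}
Moreover, $u$ scatters: there are free waves $u^\pm$ such that $\norm{\vec u(t)-\vec u^{\,\pm}(t)}_{\HH}\to0$ as $t\to\pm\infty$.
\end{theorem}

For energy-supercritical waves, results of this kind begin with the work of Kenig and Merle \cite{KM} in three dimensions. Killip and Visan \cite{KVradial} treated radial solutions in higher dimensions, for a range of powers which in $d=5$ stops just short of the cubic one. Bulut \cite{BulutRadial} reached the cubic power by proving frequency localized Strichartz and Morawetz estimates for almost periodic solutions. She later removed the radial assumption \cite{BulutFive}. Dodson and Lawrie \cite{DL} proved the radial focusing analogue using the double Duhamel technique and channels of energy, and they note that their method also covers the defocusing sign.

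Each of these proofs first constructs a minimal counterexample, by profile decomposition and stability theory, and then excludes it. We estimate the given solution directly, and we quote only linear inequalities (those of Strichartz, Hardy and Sobolev). Our argument needs both radial symmetry and the defocusing sign, so it does not recover the main results of \cite{BulutFive} or \cite{DL}.

We now describe the strategy. Put $r=|x|$ and $w=ru$; the size of $w$ is scale invariant. Under \eqref{apriori} the energy in a ball of radius $R$ is $O(R)$. A Morawetz estimate truncated at the single scale $R$ is therefore no better than the trivial bound. However, Hardy's inequality shows that the energy density divided by $r$ is integrable, so these local energies, divided by $R$, are {\it summable} over dyadic $R$. Accordingly, a single integration by parts gives
\begin{align}
\iint \frac{w(t,r)^2}{r\,(r+|t-\tau|)}\,dr\,dt\lesssim A^4\quad\text{for every }\tau\in\R.\label{intro_mor}
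\end{align}
Since $|w|\lesssim A$, this controls the $L^6_{t,x}$ norm of $u$ on any sector $\{|t-\tau|\leq Kr\}$. It remains to show that $w$ is small outside a bounded number of such sectors. By Duhamel's formula, $|w|$ is bounded by its linear part plus an average of earlier values of $w^2$. By \eqref{intro_mor} again, $w$ is small on average in a long backward light cone. Together these facts force $w$ to be small near the tip of the cone, unless the linear part is large somewhere in the cone, and that can only happen near a bounded number of times $\tau$.

Several of the ingredients have a history. The identity behind \eqref{intro_mor} combines the energy identity with that of Morawetz \cite{M}. It is the inward energy identity of Shen \cite{Shen1,Shen2}, who used it with growing weights $(t+r)^\kappa$ for energy-subcritical equations; we take $\kappa=-1$. Pairing a Morawetz estimate with the radial Sobolev inequality goes back to Ginibre, Soffer and Velo \cite{GSV}. Setting aside the times at which the linear evolution is large, and using decay of the propagator to discount the distant past, are ideas from Tao's quantitative version \cite{TaoNLS,TaoNLW} of Bourgain's method \cite{Bourgain}. Bulut \cite{BulutNLS} has used that method to obtain exponential bounds for a supercritical Schr\"odinger equation. Finally, the choice of a minimizing time in Section \ref{sec_cone} is the device of Riesz's rising sun lemma \cite{Riesz}.

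The paper is organized as follows. Section \ref{sec_prelim} collects the linear inequalities and the local theory. Sections \ref{sec_duh} and \ref{sec_mor} contain the Duhamel and Morawetz estimates. We combine them in Section \ref{sec_cone}, and prove Theorem \ref{thm_main} in Section \ref{sec_final}.

\section{Preliminaries}\label{sec_prelim}

The constants $C,C_1,C_2,\dots$, and those implicit in $\lesssim$, are absolute. We abbreviate $L^p_{t,x}(J\times\R^5)$ to $L^p(J)$, use $\nabla$ for the spatial gradient, and regard radial functions as functions of $r$.

We need two cases of the Strichartz estimates \cite{GV,KT}. If $v_{tt}-\Delta v=F$ on $J\times\R^5$ and $t_0\in J$, then
\begin{align}
\norm{v}_{L^3(J)}&\lesssim \norm{\vec v(t_0)}_{\dot H^{1/2}\times\dot H^{-1/2}}+\norm{F}_{L^{3/2}(J)},\label{str1}\\
\norm{\vec v}_{L^\infty_t(J;\HH)}+\norm{v}_{L^6(J)}+\norm{\nabla_{t,x}v}_{L^3(J)}&\lesssim \norm{\vec v(t_0)}_{\HH}+\norm{\nabla F}_{L^{3/2}(J)}.\label{str2}
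\end{align}
We also use Hardy's inequalities on $\R^5$ (see \cite{Herbst}),
\begin{align}
\norm{|x|^{-s}f}_{L^2_x}\lesssim\norm{f}_{\dot H^s_x}\quad (s=\tfrac12,\tfrac32),\qquad \norm{|x|^{-1}f}_{L^3_x}\lesssim \norm{\nabla f}_{L^3_x},\label{hardy}
\end{align}
the second one for $f\in \dot H^{3/2}_x\subset L^5_x$.

The local theory is standard (cf.\ \cite{LS}), and we recall it for completeness. Set $\norm{v}_X=\norm{v}_{L^6(J)}+\norm{\nabla v}_{L^3(J)}$. H\"older's inequality gives
\begin{align*}
\norm{\nabla(u^3-v^3)}_{L^{3/2}(J)}\lesssim(\norm{u}_X+\norm{v}_X)^2\norm{u-v}_X.
\end{align*}
By \eqref{str2} and the contraction principle, any data in $\HH$ therefore give rise to a solution on every interval $J\ni0$ on which $\norm{u^{\lin}}_X$ is small enough.

\begin{lemma}\label{lem_local}
Solutions are determined by their data; in particular, radial data give radial solutions. Moreover, there is an absolute constant $\eta\in(0,1)$ such that, for any solution obeying \eqref{apriori} and any interval $J\subset I$,
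\begin{align*}
\norm{u}_{L^6(J)}\leq\eta\quad\Longrightarrow\quad\norm{\nabla u}_{L^3(J)}\lesssim A.
\end{align*}
\end{lemma}

\begin{proof}
We may take $J$ compact. Let $u,\tilde u$ be solutions with $L^6(J)$ norms at most $\eta$, and suppose that $z=u-\tilde u$ has $\vec z(t_0)\in\dot H^{1/2}\times\dot H^{-1/2}$ for some $t_0\in J$. Then $z\in L^3(J)$. Indeed, its free part is in $L^3(J)$ by \eqref{str1}, and the Duhamel integral of $u^3-\tilde u^3\in L^1_tL^2_x$ lies in $L^\infty_tH^1_x\subset L^\infty_tL^3_x$. Since $\norm{u^3-\tilde u^3}_{L^{3/2}(J)}\lesssim\eta^2\norm{z}_{L^3(J)}$, for small $\eta$ the estimate \eqref{str1} yields
\begin{align*}
\norm{z}_{L^3(J)}\lesssim \norm{\vec z(t_0)}_{\dot H^{1/2}\times\dot H^{-1/2}}.
\end{align*}
Applied on successive short intervals, this gives uniqueness. For the second claim take $\tilde u(t,x)=u(t,x+y)$. The right side is then at most $|y|A$; divide by $|y|$ and let $y\to0$.
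\end{proof}

From here until the end of Section \ref{sec_cone}, $u$ is a radial solution on a compact interval $I=[0,b]$ which obeys \eqref{apriori}, and
\begin{align*}
w=ru,\qquad w^{\lin}=ru^{\lin}.
\end{align*}

\begin{lemma}\label{lem_radial}
The functions $w$ and $w^{\lin}$ are jointly continuous in $t$ and $r\geq0$, and vanish at $r=0$. At each time $t\in[0,b]$, and for all $R,r,\rho>0$,
\begin{gather}
\int_0^\infty\Big(\frac{w^2}{r}+rw_r^2+rw_t^2\Big)dr\lesssim A^2,\label{rad1}\\
\max_{r\leq R}w(t,r)^4\lesssim A^2\int_0^R\frac{w^2}{r}\,dr\lesssim A^4,\label{rad2}\\
|w(t,r)-w(t,\rho)|\lesssim A\,|\log(r/\rho)|^{1/2}.\label{rad3}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{rad1}, apply \eqref{hardy} with $s=\frac32$ to $u$, and with $s=\frac12$ to $\nabla u$ and $u_t$. When $u(t)$ is a test function, \eqref{rad2} and \eqref{rad3} follow from \eqref{rad1} by applying the Cauchy--Schwarz inequality to $\int_0^r2ww_r$ and to $\int_\rho^r w_r$. By density they hold in general, and $f\mapsto rf$ maps radial $\dot H^{3/2}_x$ boundedly into the bounded continuous functions on $[0,\infty)$ that vanish at $0$. This gives the first assertion.
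\end{proof}

\section{Pointwise Duhamel estimate}\label{sec_duh}

In this section we bound the nonlinear part of $w$ by an average over the backward light cone. The averaging kernel is
\begin{align*}
k_r(\sigma)=\frac{r^{1/2}}{2(r+\sigma)^{3/2}},\qquad \int_0^\infty k_r(\sigma)\,d\sigma=1.
\end{align*}

We start from the classical formula for $v(\sigma)=\frac{\sin(\sigma|\nabla|)}{|\nabla|}F$, with $F$ radial on $\R^5$ and $\sigma>0$:
\begin{align}
r^3v(\sigma,r)=\frac14\int_{|r-\sigma|}^{r+\sigma}(r^2+\rho^2-\sigma^2)\,\rho F(\rho)\,d\rho.\label{kernel}
\end{align}
To check it for a test function $F$, extend $F$ evenly. The integrand is then odd, so the lower limit may be replaced by $r-\sigma$. The function $r^{-1}\partial_r(r^3v)$ solves the one dimensional wave equation with data $(0,\,rF+(r^2F)')$. By d'Alembert's formula,
\begin{align*}
\partial_r(r^3v)=\frac r2\int_{r-\sigma}^{r+\sigma}\rho F\,d\rho+\frac r2\Big[\rho^2F\Big]_{r-\sigma}^{r+\sigma}.
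\end{align*}
The right side of \eqref{kernel} has the same $r$-derivative, and both sides vanish at $r=0$. By density, \eqref{kernel} holds for almost every $r$ whenever $F\in L^2_x$ is radial.

\begin{lemma}[Pointwise Duhamel estimate]\label{lem_duh}
For $0\leq t\leq b$ and $r>0$,
\begin{align*}
|w(t,r)-w^{\lin}(t,r)|\leq C_1A\int_0^tk_r(t-s)\max_{\rho\leq r+t-s}w(s,\rho)^2\,ds.
\end{align*}
\end{lemma}

\begin{proof}
Both sides are continuous in $r$, so it is enough to treat almost every $r$. For almost every $s$ we may use \eqref{kernel} with $F=u(s)^3\in L^2_x$ and $\sigma=t-s\neq r$. It reads
\begin{align*}
rv(\sigma,r)=\frac1{4r^2}\int_{|r-\sigma|}^{r+\sigma}m(\rho)\,w(s,\rho)^3\,d\rho,\qquad m(\rho)=1+\frac{r^2-\sigma^2}{\rho^2}.
\end{align*}
Let $G=\max_{\rho\leq r+\sigma}|w(s,\rho)|$, so that $G\lesssim A$ by \eqref{rad2}. In view of \eqref{duhamel}, it suffices to show that $|rv|\lesssim AG^2k_r(\sigma)$. Observe that
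\begin{align}
\int_{|r-\sigma|}^{r+\sigma}d\rho=\int_{|r-\sigma|}^{r+\sigma}\frac{|r^2-\sigma^2|}{\rho^2}\,d\rho=2\min(r,\sigma).\label{mass}
\end{align}

If $\sigma\leq 2r$, then \eqref{mass} gives $\int|m|\leq4r$. Hence $|rv|\leq G^3/r\lesssim AG^2k_r(\sigma)$.

If $\sigma>2r$, then \eqref{mass} gives $\int m=0$, so we may subtract the constant $w(s,\sigma)^3$ from $w(s,\rho)^3$. On the range of integration $|\rho-\sigma|\leq r$ we have $|m(\rho)|\lesssim r/\sigma$, and \eqref{rad3} gives
\begin{align*}
|w(s,\rho)^3-w(s,\sigma)^3|\lesssim AG^2(r/\sigma)^{1/2}.
\end{align*}
Hence $|rv|\lesssim AG^2r^{-1}(r/\sigma)^{3/2}\lesssim AG^2k_r(\sigma)$.
\end{proof}

\section{Scale invariant Morawetz estimate}\label{sec_mor}

We next prove \eqref{intro_mor}. This is the only place where the sign of the nonlinearity matters.

\begin{lemma}[Morawetz estimate]\label{lem_mor}
For every $\tau\in\R$,
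\begin{align*}
\int_0^b\int_0^\infty\frac{w(t,r)^2}{r\,(r+|t-\tau|)}\,dr\,dt\lesssim A^4.
\end{align*}
\end{lemma}

\begin{proof}
Moving $\tau$ to the nearest point of $[0,b]$ can only increase the integral. After splitting the interval at $\tau$, and translating or reversing time, we may therefore assume that $\tau=0$. Set
\begin{align*}
q=(\partial_t+\partial_r)(rw)=r(w_t+w_r)+w,\qquad V=w^2+\tfrac14w^4.
\end{align*}
For $r>0$, the equation $u_{tt}-u_{rr}-\frac4ru_r+u^3=0$ says that
\begin{align}
(\partial_t-\partial_r)q=-\frac{2w+w^3}{r}.\label{transport}
\end{align}
Multiplying by $q$, we obtain
\begin{align}
(\partial_t-\partial_r)\frac{q^2}2+(\partial_t+\partial_r)V=-\frac{2w^2+w^4}{r}.\label{identity}
\end{align}
No extra smoothness is needed for this. In the region $r>0$ we have $q\in C_tL^2_{\mathrm{loc}}$, and $w$ is continuous and locally in $H^1$. The right side of \eqref{transport} is continuous, so $q$ is $C^1$ along almost every line $t+r=\mathrm{const}$. The chain rule thus applies to both $q^2$ and $V$, and \eqref{identity} holds in distributions.

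We test \eqref{identity} against $\varphi=\chi(r)f(t+r)$. Here $f\in C_c^\infty([0,\infty))$ is nonincreasing with $0\leq f(s)\leq1/s$. The cutoff $\chi$ is smooth and nondecreasing, vanishes near $0$, and equals $1$ for $r\geq\delta$. Then
\begin{align*}
(\partial_t-\partial_r)\varphi=-\chi'f\leq0,\qquad(\partial_t+\partial_r)\varphi=\chi'f+2\chi f'\leq f(0)\chi'.
\end{align*}
Integrating by parts and dropping the boundary term at $t=b$, which has a favorable sign, we find
\begin{align*}
\int_0^b\int_0^\infty\varphi\,\frac{2w^2+w^4}{r}\,dr\,dt\leq\int_0^\infty\Big(\frac{q^2}2+V\Big)(0,r)\,\frac{dr}r+bf(0)\max_{[0,b]\times[0,\delta]}V.
\end{align*}
The first term on the right is $O(A^4)$ by \eqref{rad1} and \eqref{rad2}. The second tends to zero with $\delta$, because $w$ is continuous and vanishes at $r=0$. Now let $\delta\to0$, then let $f(s)\to1/s$, and apply Fatou's lemma.
\end{proof}

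\section{Smallness in backward light cones}\label{sec_cone}

We now combine the two estimates. If the linear part of $w$ is small in a backward light cone, then $w$ itself is small near the tip.

\begin{proposition}\label{prop_cone}
Let $0<\eps\leq(4C_1A)^{-1}$ and $K=\exp(2C_2A^6\eps^{-4})$, where $C_2$ is the absolute constant in \eqref{g_mor} below. Given $t_0\in[0,b]$ and $r_0>0$, put $T=t_0+r_0$ and $a=T-Kr_0$. Suppose that $a\geq0$ and that
\begin{align*}
|w^{\lin}(t,r)|\leq\eps/2\quad\text{whenever }a\leq t<t+r\leq T.
\end{align*}
Then $|w(t_0,r_0)|<\eps$.
\end{proposition}

\begin{proof}
The function $g(s)=\max_{\rho\leq T-s}|w(s,\rho)|$ is continuous on $[0,t_0]$. For $s\leq t_0$ and $\rho\leq T-s$ we have $\rho+|s-t_0|\leq2(T-s)$. Thus \eqref{rad2} and Lemma \ref{lem_mor} with $\tau=t_0$ give
\begin{align}
\int_0^{t_0}\frac{g(s)^4}{T-s}\,ds\leq C_2A^6.\label{g_mor}
\end{align}
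Let $t_1$ be a point at which the $C^1$ function
\begin{align*}
\Phi(t)=\int_0^t\frac{g(s)^4-\eps^4}{T-s}\,ds
\end{align*}
attains its minimum over $[0,t_0]$. For $0\leq t\leq a$, \eqref{g_mor} gives
\begin{align*}
\Phi(t_0)-\Phi(t)\leq C_2A^6-\eps^4\log K<0,
\end{align*}
and so $t_1>a$.

We claim that $g(t_1)<\eps$. Fix $0<r\leq T-t_1$. The positive function $h(s)=(T-s)k_r(t_1-s)$ is increasing on $[0,t_1]$, since
\begin{align*}
\frac{h'(s)}{h(s)}=\frac{3}{2(r+t_1-s)}-\frac1{T-s}>0.
\end{align*}
Integrating by parts and using the minimality of $\Phi(t_1)$, we get
\begin{align*}
&\int_0^{t_1}k_r(t_1-s)\big(g(s)^4-\eps^4\big)\,ds=\int_0^{t_1}h(s)\Phi'(s)\,ds\\
&\hspace{0.5in}=h(0)\big(\Phi(t_1)-\Phi(0)\big)+\int_0^{t_1}h'(s)\big(\Phi(t_1)-\Phi(s)\big)\,ds\leq0.
\end{align*}
As $k_r$ has total mass one, the Cauchy--Schwarz inequality now shows that $\int_0^{t_1}k_r(t_1-s)g(s)^2ds\leq\eps^2$. By Lemma \ref{lem_duh} and the hypothesis on $w^{\lin}$,
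\begin{align*}
|w(t_1,r)|\leq\frac\eps2+C_1A\eps^2\leq\frac{3\eps}4,
\end{align*}
which proves the claim.

The claim says that $\Phi'(t_1)<0$. At a minimum this is possible only if $t_1$ is the right endpoint $t_0$. Therefore $|w(t_0,r_0)|\leq g(t_0)<\eps$.
\end{proof}

\section{Spacetime bound and scattering}\label{sec_final}

In this last section we cover the set where $w$ is large by boundedly many sectors, and deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm_main}]
The solution is radial by Lemma \ref{lem_local}. We first bound its $L^6$ norm on an arbitrary compact subinterval of $I$, which we translate to $[0,b]$. Let $\eps=c/A$, where $0<c\leq\min\{1,(4C_1)^{-1}\}$ is an absolute constant fixed below. Let $K\leq\exp(CA^{10})$ be as in Proposition \ref{prop_cone}, and set
\begin{align*}
Z=\{(t,r)\in[0,b]\times(0,\infty):|w(t,r)|\geq\eps\}.
\end{align*}

We begin with the linear part. For all $t$ and all $r>0$,
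\begin{align}
|w^{\lin}(t,r)|\leq C_3\norm{\nabla_{t,x}u^{\lin}}_{L^3([t,t+r])}.\label{morrey}
\end{align}
Indeed, by scaling and time translation we may take $(t,r)=(0,1)$. Then \eqref{morrey} follows from the embedding $W^{1,3}\subset C^0$ on the square $[0,1]\times[1,2]$ of the $(t,r)$-plane, together with the $L^3$ Hardy inequality in \eqref{hardy}.

By \eqref{str2} we have $\norm{\nabla_{t,x}u^{\lin}}_{L^3(\R)}\lesssim A$. We can therefore choose points $0=\tau_1<\dots<\tau_N$, with $N\lesssim(A/\eps)^3\lesssim A^6$, which cut $[0,\infty)$ into intervals on each of which this norm is at most $\eps/(2C_3)$. We claim that
\begin{align}
Z\subset\bigcup_{j=1}^N\{(t,r):|t-\tau_j|\leq Kr\}.\label{cover}
\end{align}
To see this, let $(t_0,r_0)\in[0,b]\times(0,\infty)$ lie in none of these sectors. In the notation of Proposition \ref{prop_cone}, we then have $a\geq0$, and $[a,T]$ contains no $\tau_j$. By \eqref{morrey} the proposition applies, and so $(t_0,r_0)\notin Z$.

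On the $j$th sector, $r+|t-\tau_j|\leq2Kr$. Using \eqref{cover}, the bound $|w|\lesssim A$ and Lemma \ref{lem_mor}, we conclude that
\begin{align}
\iint_{(t,|x|)\in Z}u^6\,dx\,dt\lesssim A^4\iint_Z\frac{w^2}{r^2}\,dr\,dt\lesssim NKA^8.\label{onZ}
\end{align}

To handle the complement of $Z$, split $[0,b]$ into finitely many intervals $J$ with $\norm{u}_{L^6(J)}=\eta$, and at most one further interval on which the norm is smaller. On each $J$, \eqref{hardy} and Lemma \ref{lem_local} give
\begin{align*}
\int_J\int_{|w|<\eps}u^6\,dx\,dt\leq\eps^3\int_J\int_{\R^5}\frac{|u|^3}{|x|^3}\,dx\,dt\leq C_4\eps^3A^3=C_4c^3,
\end{align*}
with $C_4$ independent of $c$. We fix $c$ so that $C_4c^3\leq\eta^6/2$. Then at least half of $\norm{u}^6_{L^6(J)}$ comes from $Z$. Summing over $J$ and using \eqref{onZ}, we obtain
\begin{align*}
\norm{u}_{L^6([0,b])}^6\leq\eta^6+CNKA^8\leq\exp(CA^{10}).
\end{align*}
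The compact subinterval was arbitrary, so the same bound holds on all of $I$.

It remains to prove global existence and scattering. We can now split $I$ into finitely many intervals to which Lemma \ref{lem_local} applies. Thus $\nabla u\in L^3(I)$, and hence $\nabla(u^3)\in L^{3/2}(I)$. Let $S(t)$ be the free wave group, which is unitary on $\HH$. By \eqref{str2}, for $t<t'$ in $I$,
\begin{align*}
\norm{S(-t')\vec u(t')-S(-t)\vec u(t)}_{\HH}\lesssim\norm{\nabla(u^3)}_{L^{3/2}([t,t'])}.
\end{align*}
It follows that $S(-t)\vec u(t)$ converges in $\HH$ at each end of $I$. At a finite endpoint $\vec u(t)$ would converge too, and local existence would extend $u$, contrary to maximality. Hence $I=\R$, and the two limits are the data of the required free waves $u^\pm$.
\end{proof}

\end{document}
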